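# Polynomial Timeability of Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Players who can read a clock may learn things that the information sets of a game are meant to hide. Jakobsen, Sørensen and Conitzer showed that random delays can reduce this leak to any $\epsilon>0$, but that some games then last for a tower of exponentials in $1/\epsilon$. They asked which games can be timed at a reasonable cost. We characterize the finite games of perfect recall for which a duration polynomial in $1/\epsilon$ suffices. The criterion is combinatorial, involves only pairs of moves, and can be tested in time polynomial in the size of the game tree. A game that fails the test contains an obstruction of some integer depth $d$. With $L=\ln(1/\epsilon)$, an obstruction forces a duration of $\exp(\Omega(1/\epsilon))$ if $d=0$, and of $\exp(\Omega(L(L/\ln L)^{1/d}))$ if $d\ge1$. For every $d$ we give a game that attains this bound. Thus infinitely many growth rates occur between polynomial and exponential. We also give a four-player game whose optimal duration is $\Theta(\epsilon^{-\log_2 3})$.

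## 1 Introduction

An extensive-form game specifies what each player knows when she moves. Once the game is played in real time, she also knows when she is asked to move, and this may reveal more than the designer intended. Jakobsen, Sørensen and Conitzer [4] showed that the leak can be avoided completely if and only if contracting the information sets leaves an acyclic graph. Such games are called *exactly timeable*. The condition has since been used to relate extensive-form games to other models of multiagent decision making [5] and in algorithms for team games [2]. It has also been studied for infinite games [6].

For all other games, one has to settle for an *$\epsilon$-timing*. This is a random schedule under which a player's clock readings at any two nodes of an information set are within total variation distance $\epsilon$. An $\epsilon$-timing is enough for strategic purposes, since Nash equilibria of the game remain $O(\epsilon)$-equilibria when the players see their clocks [4]. Using a construction of Jakobsen [3], the authors of [4] proved that every game of perfect recall has an $\epsilon$-timing. They also proved that its duration may have to be a tower of exponentials of any prescribed height.

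These worst-case results do not tell a designer what a given game will cost. A game that is not exactly timeable might need duration $1/\epsilon$, or it might need a tower. The paper [4] ends by asking for natural families of games that admit good bounds. We answer this question, taking a good bound to mean a polynomial one, by identifying all such games. We know of no earlier characterization.

Two results from other areas are similar in spirit. Avart, Kay, Reiher and Rödl [1] read the growth of the chromatic number of a type-graph from a combinatorial decomposition of its type. Puccetti, Rigo, Wang and Wang [7] study couplings of heavy-tailed distributions that would be impossible if the means were finite. We use neither result, but the second phenomenon is central here, as the following example shows.

### 1.1 Motivating example

Let Chance pick one of the words
$$01122330,\qquad 102102,\qquad 203203,\qquad 301301 .$$
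The players $0,1,2,3$ then move in the order given by the word. A player is told only whether she is making her first or her second move. Call the time between her two moves her *wait*.

In the first word, the wait of player $0$ is longer than the other three waits together. In each remaining word it is shorter than the sum of two of them. If every player's expected wait were about the same in all words, this would be a contradiction. So we have to use waits whose expectations are dominated by rare events.

Let $\ell_0=3$ and $\ell_{k+1}=3\ell_k+4$, and draw $K\ge0$ with $\Pr(K=k)=2^{-k-1}$. In the first word, let players $1,2,3$ each wait $\ell_K$, and make the other four gaps equal to $1$. Player $0$ then waits $\ell=\ell_{K+1}$. In a word $i0ji0j$, toss a fair coin to choose between the times
$$(0,1,\ell-1,\ell,\ell+1,\ell+2)\qquad\text{and}\qquad(0,1,2,3,\ell+1,\ell+2).$$
Player $0$ again waits $\ell_{K+1}$. Each of $i$ and $j$ waits $\ell_0$ or $\ell_{K+1}$ with equal probability, and this mixture is exactly the distribution of $\ell_K$. Hence no player learns anything from her wait.

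To hide the absolute times, start at a uniformly random time in $\{1,\dots,N\}$, and switch to a fixed schedule if $\ell>N$. The leak is $O(\mathbb E\min(1,3^K/N))=O(N^{-\log_3 2})$. The game can therefore be $\epsilon$-timed in duration $O(\epsilon^{-\log_2 3})$. We show in Section 5 that this is optimal.

In this example we only had to match the distributions of single waits. In general we must match the joint distribution of all of a player's clock readings, and joint constraints of this kind are what produce the towers in [3, 4]. Our main theorem says that they nevertheless have no influence on whether a polynomial duration is possible.

### 1.2 Our contribution

In Section 2 we define *rankings* and *obstructions*, and give a polynomial-time algorithm that finds one or the other in any game. The main result, Theorem 1, says that a game can be timed in polynomial duration exactly when it has a ranking.

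Section 3 constructs the timing. Its main step halves the leak while multiplying the duration by a constant. Section 4 shows that an obstruction forces superpolynomial duration, even against players who remember only the time between two of their moves. Section 5 shows that this lower bound is sharp for every depth of obstruction.

As in [4], asymptotic statements about duration concern a fixed game and $\epsilon\to0$. The exponent in our polynomial bound depends on the game and can be very large.

## 2 Polynomially timeable games

All games are finite and have perfect recall. Two random variables are *$\epsilon$-close* if their total variation distance is at most $\epsilon$. Applying the same randomized map to both preserves this property. If both take values in $[0,R]$, their expectations differ by at most $\epsilon R$. Throughout, $L=\ln(1/\epsilon)$.

**Definition 1** (following [4]). A *deterministic timing* gives each node a nonnegative time that exceeds the time of its parent by at least $1$. A *timing* is a discrete distribution over deterministic timings, and its *duration* is the supremum of the times it uses. The *timing information* at a player's node $v$ is the list of times of her nodes on the path to $v$, including $v$. An *$\epsilon$-timing* is a timing under which the timing information at any two nodes of an information set is $\epsilon$-close.

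Let $T_\Gamma(\epsilon)$ be the infimum of the durations of $\epsilon$-timings of $\Gamma$. The game is *polynomially timeable* if $T_\Gamma(\epsilon)\le\epsilon^{-O(1)}$.

An exactly timeable game has bounded $T_\Gamma$. Any other game has a cycle after its information sets are contracted [4, Theorem 1]. Under an $\epsilon$-timing of duration $N$, the expected time rises by at least $1$ along each edge of this cycle and changes by at most $\epsilon N$ within each information set. Hence $T_\Gamma(\epsilon)\ge1/\epsilon$ for these games.

Exact timeability is a condition on nodes. Our condition concerns pairs of nodes.

**Definition 2.** A *span* is a pair $(u,v)$ in which $u$ is a proper ancestor of $v$. Its *length* under a timing is the time of $v$ minus the time of $u$. One span *contains* another if its path does.

A *wait* is a span whose two ends belong to the same player. Waits $(u,v)$ and $(u',v')$ are *linked* if $u,u'$ share an information set and $v,v'$ share an information set.

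A *split* is a triple $(a,b,c)$ of spans with $c=(u,w)$ and $\{a,b\}=\{(u,v),(v,w)\}$. Both orders of $a$ and $b$ are allowed.

By perfect recall, the ends of linked waits occupy the same two positions in the timing information. So their lengths are $\epsilon$-close under any $\epsilon$-timing.

**Definition 3.** A *ranking* assigns two positive integers to every span $f$, a *level* $\lambda(f)$ and a *rank* $\rho(f)$. Linked waits must have the same level and rank, and every split $(a,b,c)$ must satisfy the following rules.

1. If $\lambda(a)>\lambda(b)$, then $c$ has the same level and rank as $a$.
2. If $\lambda(a)=\lambda(b)$, then $\lambda(c)=\lambda(a)$ and $\rho(c)>\rho(a)$.

Levels are orders of magnitude. Within a level, the whole must outrank each part, but ranks need not add up. In the motivating example, for instance, the waits cannot be given additive lengths.

The opposite notion records a chain of deductions. If a whole span is no longer than one of its parts, then the other part is negligible. A negligible part can be ignored, which may lead to further deductions.

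**Definition 4.** A set $F$ of spans is *closed* if it includes every span that is contained in, or linked to, one of its members. For closed $F$ and $V\subseteq F$, let $\preceq_V$ be the smallest reflexive and transitive relation on $F$ such that

- $f\preceq_V f'$ whenever $f$ is contained in $f'$ or linked to $f'$, and
- $c\preceq_V a$ whenever $(a,b,c)$ is a split in $F$ with $b\in V$.

Put
$$V^+=\{f\in F:\ f\preceq_V b\ \text{ for some split }(a,b,c)\text{ in }F\text{ with }c\preceq_V a\},$$
and define $V_0=\emptyset$ and $V_{j+1}=V_j^+$. A nonempty closed set $F$ is an *obstruction of depth $d$* if $V_{d+1}=F$.

The map $V\mapsto V^+$ is monotone, so $V_0\subseteq V_1\subseteq\cdots$. Each $V_j$ is closed.

**Theorem 1.** *For a finite game $\Gamma$ of perfect recall, the following are equivalent.*

1. *$\Gamma$ is polynomially timeable.*
2. *$\Gamma$ has a ranking.*
3. *$\Gamma$ has no obstruction.*

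*Whether they hold can be decided in time polynomial in the number of nodes of $\Gamma$.*

The implication $2\Rightarrow1$ is Theorem 4 below, and $1\Rightarrow3$ follows from Theorem 11. The next proposition gives $3\Rightarrow2$ and the algorithm.

**Proposition 2.** *In polynomial time one can find either a ranking or an obstruction.*

*Proof.* Let $F_0$ be the set of all spans. Given $F_i$, compute the sets $V_j$ inside $F_i$ until they stabilize, and call the limit $F_{i+1}$. If $F_{i+1}=F_i\ne\emptyset$, then $F_i$ is an obstruction. Otherwise the sets shrink until $F_s=\emptyset$ for some $s$. A tree with $n$ nodes has $O(n^2)$ spans and $O(n^3)$ splits, so this takes $O(n^4)$ transitive closure computations of polynomial size.

Suppose that $F_s=\emptyset$. Write $\preceq_i$ for the relation $\preceq_V$ on $F_i$ with $V=F_{i+1}$. Since $V^+=V$, the set $F_{i+1}$ is downward closed under $\preceq_i$. For $f\in F_i\setminus F_{i+1}$, set
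$$\lambda(f)=s-i,\qquad \rho(f)=|\{f'\in F_i: f'\preceq_i f\}|.$$
Linked waits receive the same values.

Consider a split $(a,b,c)$ with $c\in F_i\setminus F_{i+1}$. Both parts lie in $F_i$. If $b\in F_{i+1}$, then $c\preceq_i a\preceq_i c$. So $a$ has the same level and rank as $c$, and $b$ has a lower level. The case $a\in F_{i+1}$ is symmetric. If neither part lies in $F_{i+1}$, all three levels agree. We then have $c\not\preceq_i a$, since otherwise $b\in V^+=F_{i+1}$. Hence $\rho(c)>\rho(a)$. ∎

One special case closely parallels the test for exact timeability. The *nesting graph* of a game has a vertex for each class of linked waits. It has an arc from one class to another, possibly the same, if a wait in the first is strictly contained in a wait in the second.

**Corollary 3.** *A game whose nesting graph has no directed cycle is polynomially timeable.*

*Proof.* If a split had $c\preceq_\emptyset a$, there would be a closed walk of links and containments that includes a strict containment. This would give a cycle in the nesting graph. So $V_1=\emptyset$ in every closed set, and there is no obstruction. ∎

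This covers the motivating example, where the only arcs lead to the wait of player $0$.

## 3 Upper bound

**Theorem 4.** *Every game with a ranking is polynomially timeable.*

The proof uses one earlier result.

**Theorem 5** (Jakobsen [3]; see also [4, Section 4]). *For all $n$ and $\theta>0$ there are bounded random positive integers $X_1<\dots<X_n$ such that any two subsequences of the same length are $\theta$-close.*

The range of the $X_i$ grows like a tower in $1/\theta$, but we will only use constant values of $\theta$. The device of absorbing small offsets into uniform noise at a larger scale also comes from [3].

### 3.1 Ranked chains

We first treat a single level. Fix an upper bound $r$ on the ranks. In this subsection, implicit constants depend only on $r$.

**Definition 5.** A *ranked chain* $\sigma$ consists of points $0<1<\dots<k$, with $k\ge1$, and ranks $\rho(i,j)\in\{1,\dots,r\}$ for $i<j$. We require $\rho(i,j)<\rho(i',j')$ whenever $[i,j]\subsetneq[i',j']$. The *height* of $\sigma$ is $\rho(0,k)$.

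A *shape* of $\sigma$ is a strictly increasing assignment of times to its points, taken up to translation. Its *gaps* are the differences between consecutive times, and its *length* is their sum.

Necessarily $k\le r$. We identify isomorphic chains, so there are finitely many. A set $S$ of at least two points induces a ranked chain $\sigma[S]$. If $\mu$ is a measure on shapes of $\sigma$, we write $\mu[S]$ for its image under restriction to $S$. All measures here are finitely supported and may be signed. We write $\|\cdot\|$ for the $\ell_1$ norm, which does not increase under taking images.

A *family* $m$ assigns to every ranked chain $\sigma$ a measure $m_\sigma$ on its shapes. Its *error* is
$$\operatorname{err}(m)=\max_{\sigma,S}\big\|m_\sigma[S]-m_{\sigma[S]}\big\|.$$
A *probability family* consists of probability measures. It has *size* $H$ if all shapes in its supports have integer gaps and length at most $H$.

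**Proposition 6.** *For every $\epsilon\in(0,1/2)$ there is a probability family with error at most $\epsilon$ and size $\epsilon^{-O(1)}$.*

Here is the idea. We start from a family with error $\eta$. First we remove all error caused by deleting interior points. We then express what remains, which comes from deleting endpoints, as nonnegative mass $O(\eta)$ on configurations that have some infinite gaps. Finally we replace the infinite gaps by large finite ones, using Theorem 5. The inaccuracy $\theta$ of that theorem affects only mass $O(\eta)$, so the new error is $O(\theta\eta)$.

Call $S$ *inner* if it contains the first and last points of $\sigma$. A family is *inner-exact* if $m_\sigma[S]=m_{\sigma[S]}$ for all $\sigma$ and all inner $S$.

**Lemma 7.** *Let $m$ be a probability family of size $H$ and error at most $\eta$. There is an inner-exact family $m'$ with $\|m'_\sigma-m_\sigma\|=O(\eta)$ for all $\sigma$. Its shapes have length at most $H$, and their gaps are multiples of $1/D$ for an integer $D=O(1)$.*

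*Proof.* We treat the chains in order of their number of points, leaving two-point chains unchanged. Consider $\sigma$, and suppose that $m'$ is defined and inner-exact on all shorter chains. List the proper inner subsets of $\sigma$ by increasing cardinality, and those of equal cardinality by increasing sum of elements. Start with $\mu=m_\sigma$. We process the sets $S$ in turn, arranging that $\mu[S]=m'_{\sigma[S]}$ without disturbing the earlier sets.

Suppose that all gaps used so far are multiples of $1/D$, and put $\gamma=1/(rD)$. For a point $v$ of $\sigma$, let $\pi(v)$ be the last point of $S$ that is at most $v$. Extend each shape $x$ of $\sigma[S]$ to $\sigma$ by placing $v$ at
$$x_{\pi(v)}+(v-\pi(v))\gamma .$$
This is a shape of the same length whose restriction to $S$ is $x$. Let $\xi=m'_{\sigma[S]}-\mu[S]$, and add to $\mu$ the image of $\xi$ under this extension. Now $\mu[S]=m'_{\sigma[S]}$.

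We check that earlier sets are unaffected. If $s$ is an interior point of $S$, then $S\setminus\{s\}$ was processed earlier. Inner-exactness on the shorter chain $\sigma[S]$ therefore gives
$$\xi[S\setminus\{s\}]=m'_{\sigma[S\setminus\{s\}]}-m'_{\sigma[S\setminus\{s\}]}=0 .$$
Let $S'$ be any earlier set. If $\pi(S')=S$, then $|S'|=|S|$, and $S'$ has a larger sum than $S$ because $\pi(v)\le v$ and $S'\ne S$. This contradicts the order of the list. So $\pi(S')$ misses an interior point $s$ of $S$. The restriction of the extended shape to $S'$ depends only on the restriction of $x$ to $\pi(S')$. The change in $\mu[S']$ is thus an image of $\xi[S\setminus\{s\}]$, which is zero.

When the list is exhausted, put $m'_\sigma=\mu$. At each step,
$$\|\xi\|\le\|m'_{\sigma[S]}-m_{\sigma[S]}\|+\eta+\|\mu-m_\sigma\|,$$
and $D$ is multiplied by $r$. There are $O(1)$ steps in total, so the stated bounds follow. ∎

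The remaining error is described by inclusion–exclusion. Let $m$ be any family, and let $I=[i,j]$ be an interval of $\sigma$ with $i<j$. Define the *block measure*
$$w_\sigma^I=m_{\sigma[i,j]}-m_{\sigma[i-1,j]}[I]-m_{\sigma[i,j+1]}[I]+m_{\sigma[i-1,j+1]}[I].$$
Terms that refer to a point outside $\sigma$ are zero. In particular, $w_\sigma^I=m_\sigma$ when $I$ is all of $\sigma$. One may think of $w^I_\sigma$ as the mass of configurations in which the gaps inside $I$ are finite and all other gaps are infinite. From now on, intervals have at least two points.

**Lemma 8.** *If $I$ is a proper interval of $\sigma$, then $\|w_\sigma^I\|\le2\operatorname{err}(m)$. If $m$ is inner-exact and $J$ is an interval of $\tau=\sigma[S]$, then*
$$w_\tau^J=\sum_{I:\ I\cap S=J}w_\sigma^I[J].\tag{1}$$

*Proof.* If $i>0$, pair the first term in the definition with the second, and the third with the fourth. Each pair has norm at most $\operatorname{err}(m)$. The case where $j$ is not the last point is symmetric.

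For (1), let $p$ and $q$ be the endpoints of $J$. Let $p^-$ be the point of $S$ before $p$, or $-1$ if there is none. Let $q^+$ be the point of $S$ after $q$, or $k+1$ if there is none. The sum runs over $I=[i,j]$ with $p^-<i\le p$ and $q\le j<q^+$. It telescopes to
$$m_{\sigma[p,q]}[J]-m_{\sigma[p^-,q]}[J]-m_{\sigma[p,q^+]}[J]+m_{\sigma[p^-,q^+]}[J].$$
Each interval in a nonzero term has both endpoints in $S$. By inner-exactness we may replace it by its intersection with $S$. The result is the definition of $w_\tau^J$. ∎

The next lemma is the one place where we need the ranks to increase strictly.

**Lemma 9.** *The family in Lemma 7 can be chosen so that all its block measures are nonnegative.*

*Proof.* We first show that any shape $x$ of a chain $\tau$ of height $t$ occurs in a nonnegative inner-exact family supported on the chains of height $t$.

In any such chain, label the point $j$ by $\rho(0,j)$, with $\rho(0,0)=0$. The labels increase strictly from $0$ to $t$, and they are preserved by restriction to inner sets. Choose a strictly increasing $\phi:\{0,\dots,t\}\to\mathbb R$ that sends the label of each point $j$ of $\tau$ to $x_j$. If the gaps of $x$ are multiples of $1/D$, we can take those of $\phi$ to be multiples of $1/(rD)$. Give each chain of height $t$ a unit mass on the shape $(\phi(\rho(0,j)))_j$, and give all other chains the zero measure. This family is inner-exact, its value at $\tau$ is the unit mass at $x$, and all its shapes have the same length as $x$.

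Now take the family from Lemma 7 and perform stages $t=r,r-1,\dots,1$. At the start of stage $t$, list all $(\sigma,I,x)$ such that $\sigma[I]$ has height $t$ and $w_\sigma^I(x)<0$. For each of them, add $|w_\sigma^I(x)|$ times the family just constructed for $(\sigma[I],x)$.

Suppose that $\sigma[I]$ has height at least $t$. The last three terms in the definition of $w_\sigma^I$ involve chains of height greater than $t$, so this stage leaves them unchanged. The first term can only increase. Hence the stage makes the block measures of height $t$ nonnegative and leaves those of greater height unchanged.

Inductively, each stage begins with a family within $O(\eta)$ of the original probability family. Its error is then $O(\eta)$, and so is the negative part of each of its measures. By Lemma 8, the negative parts of all block measures have total mass $O(\eta)$, so the stage adds mass $O(\eta)$. It multiplies $D$ by at most $r$ and does not increase the maximum length. ∎

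*Proof of Proposition 6.* We show that there are constants $\eta_0>0$ and $C$ with the following property. From a probability family of size $H$ and error at most $\eta\le\eta_0$, we can obtain one of size $CH$ and error at most $\eta/2$. Theorem 5 provides a starting family of constant size and error at most $\eta_0$, by giving each chain the shape of an initial segment of the $X_i$. After $O(\log(1/\epsilon))$ repetitions we have the required family.

Apply Lemma 9 and multiply all times by $D$. We obtain an inner-exact family with nonnegative block measures $w_\sigma^I$. Its shapes have integer gaps and length at most $H'=DH$. The block measures of proper intervals have mass $O(\eta)$. Therefore
$$W_\sigma:=\sum_I\|w_\sigma^I\|=1+O(\eta).$$
Put $W=\max_\sigma W_\sigma$.

Let $\theta\in(0,1)$ be a parameter. The implicit constants below do not depend on it. Take $X_1<\dots<X_{r+1}$ from Theorem 5, put $\Delta=\lceil H'/\theta\rceil$, and let
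$$Z_p=2\Delta X_p+U_p ,$$
where the $U_p$ are uniform on $\{0,\dots,\Delta-1\}$, independently of each other and of $X$. Then $Z_{p+1}-Z_p>H'$. Shifting $U_p$ by an integer between $0$ and $H'$ changes its law by at most $\theta$ in total variation. So for any $p_1<\dots<p_s$ and any integers $o_1,\dots,o_s\in[0,H']$,
$$(Z_{p_1}+o_1,\dots,Z_{p_s}+o_s)\ \text{ is $O(\theta)$-close to }\ (Z_1,\dots,Z_s).\tag{2}$$

Given an interval $I$ of $\sigma$ and a shape $y$ of $\sigma[I]$ of length at most $H'$, form a random shape of $\sigma$ as follows. Divide the points into clusters, namely $I$ and the remaining single points. Put the first point of the $p$th cluster at $Z_p$, and arrange the points of $I$ according to $y$. Denote the resulting law by $\Phi_\sigma^I y$, and extend $\Phi_\sigma^I$ linearly to measures. It is the identity when $I$ is all of $\sigma$. Let $z_\sigma$ be the law of the shape obtained when every point is its own cluster. Define
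$$\widehat m_\sigma=\sum_I\Phi_\sigma^Iw_\sigma^I+(W-W_\sigma)z_\sigma .\tag{3}$$
This is a nonnegative measure of mass $W$.

Fix $S$, and write $\tau=\sigma[S]$ and $J=I\cap S$. The restriction $(\Phi_\sigma^Iy)[S]$ has the following description.

- If $J=S$, it is exactly $\Phi_\tau^J(y[J])$, the unit mass at $y[S]$.
- If $J\ne S$ and $|J|\ge2$, it is within $O(\theta)$ of $\Phi_\tau^J(y[J])$.
- If $|J|\le1$, it is within $O(\theta)$ of $z_\tau$.

The last two statements follow from (2), taking the offset of the cluster $I$ to be the time from the first point of $I$ to the first point of $J$ when $J$ is nonempty. Likewise, $z_\sigma[S]$ is within $O(\theta)$ of $z_\tau$.

Restrict (3) to $S$ and make these replacements. They preserve mass. The term in which $I$ is all of $\sigma$ is replaced exactly, and the other terms have total mass $O(\eta)$. The total change is therefore $O(\theta\eta)$. By (1), the result is
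$$\sum_J\Phi_\tau^Jw_\tau^J+\kappa z_\tau$$
for some $\kappa$. Comparing masses gives $\kappa=W-W_\tau$, so the result is $\widehat m_\tau$. Hence $\operatorname{err}(\widehat m)=O(\theta\eta)$.

Choose $\eta_0$ small enough that $W\ge1/2$. Then choose $\theta$, depending only on $r$, so that the probability family $\widehat m/W$ has error at most $\eta/2$. With $\theta$ fixed, the $X_p$ are bounded by a constant, so this family has size $O(H)$. ∎

### 3.2 From chains to games

Fix a game with a ranking, and let $r$ be the largest rank. Implicit constants may now depend on the game.

A *labelled chain* is a nonempty set of nodes on one path, together with the levels and ranks of its pairs. We identify two labelled chains if the order-preserving bijection between them preserves these labels. The *level* of a labelled chain is the level of the span from its first node to its last, or $0$ if it has only one node.

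**Lemma 10.** *For every $\epsilon\in(0,1/2)$, each labelled chain $\sigma$ can be given a probability distribution $\nu_\sigma$ on shapes with integer gaps and length at most $\epsilon^{-O(1)}$, such that $\nu_\sigma[S]$ and $\nu_{\sigma[S]}$ are $O(\epsilon)$-close for every nonempty $S$.*

*Proof.* We use induction on the level $\ell$. A single node has only one shape. Suppose that the distributions for levels below $\ell$ are defined, with lengths at most $H\ge1$. Put $\Delta=\lceil H/\epsilon\rceil$.

Let $\sigma$ have level $\ell$. By Definition 3, the level of a pair is the largest level of a consecutive pair within it. Cut $\sigma$ at the consecutive pairs of level $\ell$. This gives clusters $S_0,\dots,S_k$, each of lower level. By rule 1, the rank of a pair from two different clusters depends only on those clusters. By rule 2, these ranks turn the set of clusters into a ranked chain $\bar\sigma$.

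Independently draw

- a shape $(y_0,\dots,y_k)$ of $\bar\sigma$ from the family of Proposition 6,
- a shape of each cluster $S_p$ from $\nu_{\sigma[S_p]}$, and
- uniform variables $U_0,\dots,U_k$ on $\{0,\dots,\Delta-1\}$.

Place the first node of $S_p$ at $2\Delta y_p+U_p$, and place the rest of $S_p$ according to its shape. The clusters do not overlap, and the total length is at most $H\epsilon^{-O(1)}$. This defines $\nu_\sigma$.

If $S$ lies in a single cluster, the claim follows from the induction hypothesis. Otherwise $\sigma[S]$ has level $\ell$, and its clusters are the nonempty sets $S\cap S_p$. By Proposition 6, the restriction of $y$ to these clusters is within $\epsilon$ of the law used for $\sigma[S]$. By induction, the restricted cluster shapes are within $O(\epsilon)$ of their required laws. Finally, the first node of $S\cap S_p$ lies at most $H$ after the first node of $S_p$. Conditional on the shapes, adding this offset to $U_p$ changes its law by at most $\epsilon$. The total discrepancy is $O(\epsilon)$. ∎

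*Proof of Theorem 4.* Let $H\ge1$ bound the lengths in Lemma 10. For a labelled chain $\sigma$, define a distribution $P_\sigma$ on absolute times. Its first time is uniform on $\{0,\dots,\lceil H/\epsilon\rceil-1\}$, and its shape is drawn independently from $\nu_\sigma$. Passing to a subset shifts the first time by at most $H$. Hence the restriction of $P_\sigma$ to any nonempty $S$ is $O(\epsilon)$-close to $P_{\sigma[S]}$.

For each node $v$, let $\sigma_v$ be the path from the root to $v$. Going down the tree, choose random lists $Y^v$ with law $P_{\sigma_v}$. Use an optimal coupling at each edge, so that $Y^v$ extends the list of its parent except with probability $O(\epsilon)$. If this succeeds at every edge, give each node $v$ the last entry of $Y^v$ as its time. Otherwise give each node its depth. This is a timing of duration $\epsilon^{-O(1)}$. The times on the path to $v$ equal $Y^v$ except with probability $O(\epsilon)$.

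The timing information at a player's node $v$ is therefore $O(\epsilon)$-close to $P_\tau$, where $\tau$ consists of her nodes on the path to $v$. Two nodes of one information set give the same labelled chain $\tau$, because by perfect recall corresponding pairs are linked. So we have an $O(\epsilon)$-timing, and rescaling $\epsilon$ finishes the proof. ∎

## 4 Lower bound

**Theorem 11.** *If $\Gamma$ has an obstruction of depth $d$, then*
$$\ln T_\Gamma(\epsilon)=\begin{cases}\Omega(1/\epsilon)&\text{if }d=0,\\ \Omega\big(L\,(L/\ln L)^{1/d}\big)&\text{if }d\ge1.\end{cases}$$

The first lower bound in [4] compares expected logarithms of waits. We compare expected $\alpha$th powers, with $\alpha$ chosen according to the depth. Each round of deductions in Definition 4 remains valid for these moments, but it raises the error roughly to the power $\alpha$.

**Lemma 12.** *Let $F$ be an obstruction of depth $d$ with $q$ spans. Suppose that a timing of duration $N$ gives linked waits $\epsilon$-close lengths. Then for every $\alpha\in(0,1]$,*
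$$\alpha^d(L-\alpha\ln N)\le(d+1)\ln(eq/\alpha).\tag{4}$$

*Proof.* Write $g_f\in[1,N]$ for the length of the span $f$, and put
$$M_f=\mathbb E\,g_f^\alpha,\qquad M=\max_{f\in F}M_f\ge1,\qquad \eta_0=\epsilon N^\alpha .$$
If $\eta_0\ge1$, the left side of (4) is at most $0$. So assume that $\eta_0<1$. Linked waits satisfy $|M_f-M_{f'}|\le\eta_0M$.

For a split $(a,b,c)$ in $F$ we have $g_c=g_a+g_b$, and hence
$$M_a\le M_c\le M_a+M_b .\tag{5}$$
Concavity gives $g_c^\alpha-g_a^\alpha\ge\alpha g_c^{\alpha-1}g_b$. By Hölder's inequality,
$$M_b=\mathbb E\big[(g_c^{\alpha-1}g_b)^\alpha(g_c^\alpha)^{1-\alpha}\big]\le\Big(\frac{M_c-M_a}{\alpha}\Big)^{\alpha}M^{1-\alpha}.\tag{6}$$

Define $\eta_{j+1}=(eq\eta_j/\alpha)^\alpha$. Since $\eta_{j+1}\ge\min(\eta_j,1)$, every $\eta_j$ is at least $\eta_0$. We claim that
$$M_f\le\eta_jM\qquad\text{for all }f\in V_j .$$
This is vacuous for $j=0$. Assume it for $j$, and put $\zeta=q\eta_j/\alpha$. If $\zeta\ge1$, then $\eta_{j+1}\ge1$ and there is nothing to prove. So let $\zeta<1$.

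By (5) and the induction hypothesis, each relation $f\preceq_{V_j}f'$ of the two generating kinds in Definition 4 satisfies $M_f\le M_{f'}+\eta_jM$. Every other relation is a chain of at most $q$ of these. Thus
$$f\preceq_{V_j}f'\quad\Longrightarrow\quad M_f\le M_{f'}+\alpha\zeta M .$$
Let $f\in V_{j+1}$, and take a split with $f\preceq_{V_j}b$ and $c\preceq_{V_j}a$. By (6), $M_b\le\zeta^\alpha M$. Hence
$$M_f\le(\zeta^\alpha+\alpha\zeta)M\le(1+\alpha)\zeta^\alpha M\le(e\zeta)^\alpha M=\eta_{j+1}M,$$
which proves the claim.

Since $V_{d+1}=F$, the claim applies to a span with $M_f=M$. So $\eta_{d+1}\ge1$. Unrolling the recursion gives
$$0\ge\ln(1/\eta_{d+1})=\alpha^{d+1}(L-\alpha\ln N)-(\alpha+\dots+\alpha^{d+1})\ln(eq/\alpha).$$
Dividing by $\alpha$ yields (4). ∎

*Proof of Theorem 11.* Let $\epsilon$ be small, and consider an $\epsilon$-timing of duration $N$.

If $d=0$, take $\alpha=e^2q\epsilon$. The right side of (4) is $L-1$, so $\ln N\ge1/(e^2q\epsilon)$.

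If $d\ge1$, take $\alpha=(6\ln L/L)^{1/d}$. The right side of (4) is at most $2\ln L+O(1)\le3\ln L$. Hence $L-\alpha\ln N\le L/2$, that is, $\ln N\ge L/(2\alpha)$. ∎

This completes the proof of Theorem 1. The proof also shows that the class of games does not depend on the details of the definition.

**Corollary 13.** *Each of the following conditions is equivalent to polynomial timeability.*

1. *For every small $\epsilon$, some timing of duration $\epsilon^{-O(1)}$ gives linked waits $\epsilon$-close lengths.*
2. *For every small $\epsilon$, there is an $\epsilon$-timing whose largest time has expectation $\epsilon^{-O(1)}$.*
3. *$\ln T_\Gamma(\epsilon)\le L^{1+o(1)}$ along some sequence $\epsilon\to0$.*

*Proof.* Polynomial timeability implies all three. By Lemma 12 and the proof of Theorem 11, each of conditions 1 and 3 rules out an obstruction. For condition 2, let $E$ be the expectation. Whenever the largest time exceeds $E/\epsilon$, give each node its depth instead. By Markov's inequality, the result is a $3\epsilon$-timing of duration at most $E/\epsilon$. ∎

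## 5 Tight examples

In a *word game*, Chance picks a word from a finite list, and the players move in the order of its letters. Each player occurs either twice or not at all in each word. She has one information set for her first move and one for her second. These are choiceless games in the sense of [4].

**Theorem 14.** *For every $d\ge0$ there is a word game $\Gamma_d$ with $2d+3$ players and an obstruction of depth $d$ such that*
$$\ln T_{\Gamma_d}(\epsilon)=\begin{cases}\Theta(1/\epsilon)&\text{if }d=0,\\ \Theta\big(L\,(L/\ln L)^{1/d}\big)&\text{if }d\ge1.\end{cases}$$

*Proof.* The players are $A$, $B_1,\dots,B_{d+1}$ and $C_0,\dots,C_d$. The words are
$$\begin{aligned}
P_j&=C_j\,A\,A\,B_{j+1}\,B_{j+1}\,C_j &&(0\le j\le d),\\
Q_0&=A\,C_0\,C_0\,A,\\
Q_j&=A\,C_j\,B_j\,A\,C_j\,B_j &&(1\le j\le d),\\
R&=B_{d+1}\,A\,A\,B_{d+1}.
\end{aligned}$$

*The obstruction.* Let $F$ be the set of spans contained in a wait. It is closed. All waits of one player are linked, and we denote them by $a$, $b_j$ and $c_j$. We show by induction that, for $0\le j\le d$,
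$$c_j\preceq_{V_j}a\qquad\text{and}\qquad b_{j+1}\in V_{j+1}.$$

For $j=0$, the first statement follows from $Q_0$. For $j\ge1$, split $c_j$ in $Q_j$ at the second $A$. The earlier part is contained in $a$. The later part is contained in $b_j$, so it lies in $V_j$. Hence $c_j\preceq_{V_j}a$.

Next, split $c_j$ in $P_j$ at the second $A$. The earlier part contains $a$, so $c_j$ is below that part in $\preceq_{V_j}$. The later part therefore lies in $V_{j+1}$, and so does the wait $b_{j+1}$ that it contains.

Under $\preceq_{V_d}$ we now have $b_{j+1}\preceq c_j\preceq a$ for all $j$, and $R$ gives $a\preceq b_{d+1}$. Every span of $F$ is thus below $b_{d+1}\in V_{d+1}$. So $V_{d+1}=F$, and Theorem 11 gives the lower bounds.

*Distributions of the waits.* If $d=0$, let $\ln G$ be uniform on $[0,1/\epsilon]$, and put $s_1=1$. If $d\ge1$, put
$$\alpha=\Big(\frac{\ln L}{2dL}\Big)^{1/d},\qquad s_j=\epsilon^{\alpha^{j-1}}\ \ (1\le j\le d),\qquad s_{d+1}=1,$$
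and let $\Pr(G>x)=x^{-\alpha}$ for $x\ge1$. For small $\epsilon$,
$$\alpha s_{j+1}\le s_j^\alpha\qquad(1\le j\le d).\tag{7}$$
Indeed, $s_{j+1}=s_j^\alpha$ for $j<d$, and $s_d^\alpha=L^{-1/(2d)}\ge\alpha$.

We aim to make the waits of $A$, $B_j$ and $C_j$ have the laws of $G$, $s_jG$ and $(1+s_{j+1})G$ respectively. For now we allow consecutive moves to be simultaneous.

In $P_j$, use the times $(0,0,G,G,(1+s_{j+1})G,(1+s_{j+1})G)$. In $R$ and $Q_0$, use $(0,0,G,G)$. All these waits have their target laws, except that $C_0$ waits $G$ in $Q_0$. This is $\epsilon$-close to $(1+s_1)G$, both for $d=0$ and for $d\ge1$.

For $Q_j$ with $j\ge1$, put $t=1+s_{j+1}$ and $p=\Pr(G<t)=1-t^{-\alpha}$. Conditional on $G\ge t$, the variable $G$ has the law of $tG$. The law of $s_jG$, restricted to $[t,\infty)$, is $(s_j/t)^\alpha$ times the law of $tG$. By (7),
$$p=t^{-\alpha}(t^\alpha-1)\le t^{-\alpha}\alpha s_{j+1}\le(s_j/t)^\alpha .$$
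So there is a probability distribution $\pi$ with
$$\operatorname{law}(s_jG)=p\cdot\operatorname{law}(tG)+(1-p)\,\pi .$$
Draw $x$ from the law of $G$. If $x\ge t$, draw $y$ from $\pi$ and use the times $(0,0,x,x,x,x+y)$. If $x<t$, draw $y$ from the law of $tG$ and use $(0,0,0,x,y,y)$. Player $A$ waits $x$ and player $B_j$ waits $y$, and both have their target laws. In either case the wait of $C_j$ has the law of $tG$, as required.

*The timing.* Multiply all times by $\epsilon^{-2}$, and then add $i$ to the time of the $i$th letter. Consecutive moves are now at least $1$ apart. Each wait has been increased by a constant that is at most $5$. The scaled target laws have densities that are at most $\epsilon$ and are nonincreasing on their supports. So these increases change the laws by $O(\epsilon)$.

Put $G^*=e^{1/\epsilon}$ if $d=0$, and $G^*=\epsilon^{-1/\alpha}$ otherwise. Except with probability $O(\epsilon)$, all times are at most some $H=O(\epsilon^{-2}G^*)$. In the exceptional case, use the times $1,2,\dots$ instead. Add an independent starting time that is uniform on $[0,H/\epsilon]$.

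In every word, a player's first time and her wait are now jointly $O(\epsilon)$-close to an independent pair consisting of this uniform variable and her scaled target wait. Round all times down to integers. Put the root at time $0$ and each leaf one unit after its parent. This gives an $O(\epsilon)$-timing of duration $O(\epsilon^{-3}G^*)$. The logarithm of this duration is $O(1/\epsilon)$ if $d=0$ and $O(L/\alpha)$ otherwise. ∎

We finish by showing that the timing in Section 1.1 is optimal. In particular, the exponent of a polynomially timeable game can be irrational.

**Proposition 15.** *The game $\Gamma$ of Section 1.1 has $T_\Gamma(\epsilon)=\Theta(\epsilon^{-\log_2 3})$.*

*Proof.* It remains to prove the lower bound. Take an $\epsilon$-timing of duration $N$, with $\epsilon\le1/6$. Let $c,a_1,a_2,a_3$ be the lengths of the waits of players $0,1,2,3$ in the first word.

In the word $i0ji0j$, the waits of $i$ and $j$ cover the wait of player $0$. Transferring this to the first word gives, for every $s\ge1$,
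$$\mathbb E\min(c,s)\le\mathbb E\min(a_i,s)+\mathbb E\min(a_j,s)+3\epsilon s .\tag{8}$$
In the first word we also have $\sum_i\min(a_i,s)\le\min(c,3s)$. Put $h(s)=\mathbb E\min(c,s)/s$. Summing (8) over the three words gives
$$h(s)\le2h(3s)+3\epsilon .$$
Since $h(1)=1$, it follows that $1\le2^kh(3^k)+3\epsilon2^k$ for all $k\ge0$. Take the largest $k$ with $2^k\le1/(6\epsilon)$. Then
$$\mathbb E\,c\ge3^kh(3^k)\ge3^k2^{-k-1}\ge3\epsilon\,3^k .$$

In the first word, the first move of player $3$ comes at least $a_1+a_2$ after the first move of player $1$. In the last word these two moves come in the opposite order. Comparing their expected times gives $\mathbb E(a_1+a_2)\le2\epsilon N$. By (8) with $s=N$, we get $\mathbb E\,c\le5\epsilon N$. Hence $N\ge\frac35\,3^k=\Omega(\epsilon^{-\log_2 3})$. ∎

## 6 Conclusion

Whether a game can be timed exactly depends on the order of its information sets. We have shown that whether it can be timed in polynomial duration depends on how its waits nest and overlap, and that this too can be checked efficiently. If the lengths of single waits can be hidden at polynomial cost, then so can everything the players read from their clocks.

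Several quantitative questions remain. Our construction inherits a very large exponent from Theorem 5, and we do not know how large the best exponent can be or whether it is computable. Theorem 11 is the best possible lower bound in terms of the depth of an obstruction, but a particular game may need much more time, as the towers of [4] show. It would be interesting to know whether every game is either timeable in duration $\exp(L^{O(1)})$ or requires duration $\exp(\epsilon^{-\Omega(1)})$. One could also seek a counterpart of Theorem 1 for the imperfect clocks considered in [4].
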